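\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ha}{\widehat{\alpha}}
\newcommand{\hb}{\widehat{\beta}}
\newcommand{\sfp}{\mathsf{p}}
\newcommand{\sfq}{\mathsf{q}}
\newcommand{\sfx}{\mathsf{x}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\spr}{\operatorname{spr}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title[A Fredholm criterion on Banach function spaces]
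{A Fredholm Criterion for Singular Integral Operators\\
with Piecewise Continuous Coefficients\\
on Arbitrary Banach Function Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $X$ be any Banach function space over a rectifiable Jordan curve on which the Cauchy singular integral operator is bounded. We give a necessary and sufficient condition for a singular integral operator with a piecewise continuous coefficient to be Fredholm on $X$. It is stated in terms of the spectral radii of two shift operators attached to each point of the curve. For the Banach algebra generated by such operators with matrix coefficients, we obtain a symbol calculus and an index formula, and we show that semi-Fredholm operators are Fredholm. The necessary conditions found by A.~Yu.~Karlovich in 2003 follow, without his reflexivity assumption. They are not sufficient in general, but they are sufficient on Nakano spaces with log-H\"older exponents, for all weights and curves for which the Cauchy operator is bounded.
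\end{abstract}
\maketitle

\section{Introduction}

Throughout the paper, $\Gamma$ is a rectifiable Jordan curve, oriented counter-clockwise and carrying the length measure $|d\tau|$. Its interior and exterior are $D^+$ and $D^-$, and we assume that $0\in D^+$. With $\Gamma(t,R):=\{\tau\in\Gamma:|\tau-t|<R\}$, the \textit{Cauchy singular integral} of $f\in L^1$ is
\[
(Sf)(t):=\lim_{R\to0}\frac1{\pi i}\int_{\Gamma\setminus\Gamma(t,R)}\frac{f(\tau)}{\tau-t}\,d\tau .
\]
Let $PC$ be the algebra of all $a\in L^\infty$ that have one-sided limits $a(t\pm0)$ at every $t\in\Gamma$. An operator on a Banach space is \textit{upper semi-Fredholm} if it has closed range and finite-dimensional kernel, and \textit{lower semi-Fredholm} if its range has finite codimension. It is \textit{semi-Fredholm} if it has one of these properties and \textit{Fredholm} if it has both. We are interested in the Fredholmness of
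\[
R_a:=aP_++P_-,\qquad a\in PC,\qquad P_\pm:=(I\pm S)/2,
\]
and of the operators in the Banach algebra generated by $S$ and $PC$.

On weighted Lebesgue spaces this problem is solved. Gohberg and Krupnik \cite{GK71} treated power weights on piecewise Lyapunov curves. Spitkovsky \cite{Sp92} treated Muckenhoupt weights on smooth curves (see also \cite{GKS93}). B\"ottcher and Yu.~I.~Karlovich \cite{BK97} covered all curves and weights for which $S$ is bounded.

For general spaces, A.~Yu.~Karlovich \cite[Theorem~7.3]{K03} proved the following. Suppose a weighted Banach function space $X_w$ is reflexive and $S$ is bounded on it. If $R_a$ is Fredholm, then $a(t\pm0)\ne0$ and
\begin{equation}\label{eq:old}
\re\gamma_t+\theta\alpha_t^*(\im\gamma_t)+(1-\theta)\beta_t^*(\im\gamma_t)\notin\Z
\end{equation}
for all $t\in\Gamma$ and $\theta\in[0,1]$. Here
\begin{equation}\label{eq:gamma}
\gamma_t:=-\frac1{2\pi}\arg\frac{a(t-0)}{a(t+0)}+\frac{i}{2\pi}\log\left|\frac{a(t-0)}{a(t+0)}\right| ,
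\end{equation}
and the indicator functions $\alpha_t^*,\beta_t^*$ are built from the norms of the characteristic functions of annuli centered at $t$.

Criteria have been obtained for special classes of spaces. For reflexive rearrangement-invariant spaces see \cite{K98}, and for their weighted versions under a ``disintegration condition'' see \cite{K02}. For Nakano spaces $L^{p(\cdot)}_w$ with log-H\"older exponents, the papers \cite{K03,K05,K07b,K08} allow successively wider classes of curves and weights. The most general criterion for Nakano spaces over Jordan curves known to us is that of \cite{K11}. There $\Gamma$ is any Carleson curve, but $w$ has to be continuous and positive outside a finite set. The proofs for Nakano spaces rest on separate boundedness theorems for $S$ with additional weights, and this is the source of the restrictions.

In this paper we solve the problem on every Banach function space $X$ on which $S$ is bounded. Reflexivity and separability are not needed. To a point $t\in\Gamma$ we attach the lattice of those functions in $X$ that are constant on the dyadic annuli around $t$. The spectral radii of the two shifts on this lattice, weighted by $e^{-x\arg(\tau-t)}$, give functions $\ha_t(x)\le\hb_t(x)$. We prove that $R_a$ is Fredholm \textit{if and only if} $a(t\pm0)\ne0$ and \eqref{eq:old} holds with $\ha_t,\hb_t$ in place of $\alpha^*_t,\beta^*_t$ (Corollary~\ref{co:scalar}). This is a special case of Theorem~\ref{th:main}, which gives a symbol calculus for the whole algebra with matrix coefficients and shows that its semi-Fredholm elements are Fredholm. The latter fact was known for weighted Lebesgue spaces \cite{Sp92,GKS93} and for certain weighted Nakano spaces \cite{K07a,K07b}. The index is computed in Theorem~\ref{th:index}.

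One always has $\ha_t\le\alpha_t^*\le\beta_t^*\le\hb_t$, so the theorem of \cite{K03} follows. Its converse is false, even for a reflexive space on the circle (Theorem~\ref{th:example}). On the other hand, the converse is true on Nakano spaces with log-H\"older exponents and arbitrary weights (Corollary~\ref{co:Nakano}). We also show that the passage to general spaces produces no new local spectra: each of them already occurs on the same curve for a Lebesgue space with a Muckenhoupt weight (Theorem~\ref{th:realization}). We do not consider curves with nodes or endpoints.

Several ideas come from earlier work. The local representatives and the passage from local spectra to the symbol follow \cite{BK97,K03,K05}. The index formula and the linear dilation used to prove it go back to \cite{GK71}. The link between Hardy operators and indices is Boyd's \cite{Boyd69} (see also \cite{MS}). Rutsky \cite{Rutsky} used Grothendieck's inequality to pass from singular integrals to positive operators on lattices. Approximate eigenvalues of shifts on sequence lattices associated with rearrangement-invariant spaces were studied by Astashkin and Curbera \cite{A21,AC22}. Two steps make the general case accessible. The first is a characterization of the weights $|(\tau-t)^\gamma|$ that preserve the boundedness of $S$, which uses nothing about $X$ except that $S$ is bounded on it. The second is a direct construction of singular sequences, which replaces Simonenko's factorization theorem.

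Section~\ref{sec:BFS} contains the duality theory of $S$ without separability assumptions. The indices are introduced in Section~\ref{sec:indices}, and the local representatives are studied in Section~\ref{sec:local}. The main results are proved in Section~\ref{sec:Fredholm}. In Section~\ref{sec:relations} we compare our indices with the known ones, and Section~\ref{sec:Nakano} is devoted to Nakano spaces.

\section{Banach function spaces}\label{sec:BFS}

\subsection{Admissible spaces}
We use the term \textit{Banach function space} as in \cite[Ch.~1]{BS88} and \cite{K03}. Thus $X$ is a Banach lattice of measurable functions on $\Gamma$ with the Fatou property, and $L^\infty\subset X\subset L^1$. Its associate space $X'$ is also a Banach function space, and $X''=X$. A \textit{weight} is a measurable function $w$ with $0<w<\infty$ a.e., and $X_w$ is the space with the norm $\|fw\|_X$. If $X_w$ is a Banach function space, then $(X_w)'=X'_{1/w}$.

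We call a Banach function space \textit{admissible} if $S$ is bounded on it. By \cite[Theorem~6.1 and Lemma~2.5]{K03}, if $S$ is bounded on $X_w$, then $X_w$ is itself a Banach function space and $\Gamma$ is a \textit{Carleson curve}, that is, $|\Gamma(t,R)|\le C_\Gamma R$ for all $t$ and $R$. Weighted spaces therefore need no separate treatment. From now on $X$ is admissible. The constants implied by $\lesssim$ and $\asymp$ may depend on the space, the curve, and fixed parameters such as $t$ and $\gamma$, but not on running indices, functions, or sequences.

Let $\cR$ be the set of rational functions with no poles on $\Gamma$. It is dense in $C:=C(\Gamma)$. Let $\cR_+$ consist of those with no poles in $D^+$, and $\cR_-$ of those that have no poles in $D^-$ and vanish at infinity. Put $\langle f,g\rangle:=\int_\Gamma fg\,d\tau$. We use the following classical facts about Carleson curves (see \cite{David84} and \cite[Chs.~4--6]{BK97}). The operator $S$ is bounded on $L^p$ for $1<p<\infty$ and is of weak type $(1,1)$. Moreover, $Sr=\pm r$ for $r\in\cR_\pm$, and $\langle Sf,g\rangle=-\langle f,Sg\rangle$ for $f,g\in L^2$.

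By the Grothendieck--Krivine theorem \cite[Theorem~1.f.14]{LT79}, every bounded operator $T$ on a Banach lattice satisfies $\|(\sum|Tf_k|^2)^{1/2}\|\le K\|T\|\,\|(\sum|f_k|^2)^{1/2}\|$ for finite sums, with an absolute constant $K$. Together with the Fatou property this gives
\begin{equation}\label{eq:Krivine}
\Big\|\Big(\sum_k|Sf_k|^2\Big)^{1/2}\Big\|_X\lesssim\|f\|_X
\quad\text{whenever}\quad\sum_k|f_k|^2\le|f|^2 .
\end{equation}

\subsection{Duality and Hardy type subspaces}
Put $X_\pm:=P_\pm X$.

\begin{lemma}\label{le:duality}
{\rm(a)} The space $X'$ is admissible, and $\langle Sf,g\rangle=-\langle f,Sg\rangle$ for all $f\in X$ and $g\in X'$.

{\rm(b)} We have $S^2=I$ on $X$, and $cS-ScI$ is compact on $X$ for $c\in C$.

{\rm(c)} A function $f\in X$ lies in $X_\pm$ if and only if $\langle f,r\rangle=0$ for all $r\in\cR_\pm$. In that case $\langle f,g\rangle=0$ for all $g\in X'_\pm$.
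\end{lemma}

\begin{proof}
(a) Write $f_n:=f\chi_{\{|f|\le n\}}$. For $f\in L^1$ we have $Sf_n\to Sf$ in measure. For bounded $f$ and $g$,
\[
|\langle f,Sg\rangle|=|\langle Sf,g\rangle|\le\|S\|\,\|f\|_X\|g\|_{X'}.
\]
Hence $\|Sg\|_{X'}\le\|S\|\,\|g\|_{X'}$ for bounded $g$, and by Fatou's lemma for all $g\in X'$.

Let $f\in X$ and $g\in X'$. For any $n_1<n_2<\dots$, the functions $F_j:=f_{n_{j+1}}-f_{n_j}$ have disjoint supports. By the Minkowski and H\"older inequalities and \eqref{eq:Krivine},
\[
\Big(\sum_j\|gSF_j\|_{L^1}^2\Big)^{1/2}\le\int_\Gamma|g|\Big(\sum_j|SF_j|^2\Big)^{1/2}|d\tau|\lesssim\|f\|_X\|g\|_{X'} .
\]
So $gSf_n$ is a Cauchy sequence in $L^1$, and therefore $gSf_n\to gSf$ in $L^1$. The same holds with $X$ and $X'$ interchanged. Now let $m\to\infty$ and then $n\to\infty$ in $\langle Sf_n,g_m\rangle=-\langle f_n,Sg_m\rangle$.

(b) For $r\in\cR$ we have $\langle S^2f,r\rangle=\langle f,S^2r\rangle=\langle f,r\rangle$, so $S^2f=f$. If $c\in\cR$, the kernel $(c(z)-c(\tau))/(\tau-z)$ is degenerate and the commutator has finite rank. The general case follows by uniform approximation.

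(c) By (a), $\langle P_\mp f,g\rangle=\langle f,P_\pm g\rangle$ for $g\in X'$. Both claims follow, because $P_\pm\cR=\cR_\pm$ and $\cR$ is dense in $C$.
\end{proof}

\section{Indices of shift operators associated\\ with Banach function spaces}\label{sec:indices}

\subsection{Shift lattices and their indices}
For a sequence $c=(c_k)_{k\ge0}$ put $(Uc)_k:=c_{k-1}$, where $c_{-1}:=0$, and $(Bc)_k:=c_{k+1}$. A \textit{shift lattice} is a Banach lattice $F$ of sequences that has the Fatou property, contains the unit vectors $e_k$, and on which $U$ and $B$ are bounded. Its \textit{indices} are
\[
\alpha(F):=-\log_2\spr U,\qquad\beta(F):=\log_2\spr B,
\]
where $\spr$ is the spectral radius on $F$. Since $B^nU^n=I$, the indices are finite and $\alpha(F)\le\beta(F)$. If $\psi_k>0$ and $\psi_{k+1}\asymp\psi_k$, then the space $F(\psi)$ with the norm $\|(\psi_kc_k)\|_F$ is again a shift lattice. If $0<\alpha(F)\le\beta(F)<1$, then the Hardy type operator
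\begin{equation}\label{eq:Hardy}
\cH:=\sum_{n\ge0}U^n+\sum_{n\ge1}2^{-n}B^n,\qquad(\cH c)_j=\sum_{k\ge0}\min\{1,2^{j-k}\}c_k,
\end{equation}
is bounded on $F$. Let $F_0$ denote the set of finitely supported sequences.

\begin{lemma}\label{le:Boyd}
Let $W\in\{U,B\}$ and $s>0$, and put $Gc:=(\sum_{n\ge0}s^{2n}|W^nc|^2)^{1/2}$. If $\|Gc\|_F\le M\|c\|_F$ for all $c\in F_0$, then $s\spr W<1$.
\end{lemma}

\begin{proof}
By the Fatou property, the inequality holds for all $c\in F$. Since
\[
(GGc)^2=\sum_{n\ge0}(n+1)s^{2n}|W^nc|^2,
\]
we get $(n+1)^{1/2}s^n\|W^n\|\le M^2$. Thus $s^n\|W^n\|<1$ for some $n\ge1$.
\end{proof}

\begin{lemma}\label{le:approx}
Suppose $\alpha(F)\le0\le\beta(F)$. Then for all $m\ge0$ and $\eps>0$ there is a $c\in F_0$ such that $c_0=\dots=c_m=0$, $\|c\|_F=1$, and $\|c-Uc\|_F<\eps$.
\end{lemma}

\begin{proof}
Assume that this fails for some $m$ and $\eps$. Write $c\in F_0$ as $c'+c''$, where $c'$ is supported in $\{k\le m\}$ and $c''$ in $\{k>m\}$. Since $c_k$ is the sum of the first $k+1$ entries of $c-Uc$, we have $\|c'\|\lesssim\|c-Uc\|$. By our assumption, $\|c''\|\lesssim\|c''-Uc''\|\lesssim\|c-Uc\|+\|c'\|$. Hence
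\begin{equation}\label{eq:below}
\|c\|\lesssim\|c-Uc\|\qquad(c\in F_0).
\end{equation}
Consider the functional $\ell(d):=\sum_kd_k$ on $F_0$.

Suppose $\ell$ is bounded. For $0\le d\in F_0$, the sequence $c:=\sum_{n\ge0}B^nd$ lies in $F_0$, and $c-Uc=\ell(d)e_0-Ud$. By \eqref{eq:below}, $\|\sum_nB^nd\|\lesssim\|d\|$. Lemma~\ref{le:Boyd} gives $\spr B<1$, that is, $\beta(F)<0$. This is a contradiction.

Suppose $\ell$ is unbounded. For each $j\ge1$ choose $b^{(j)}\in F_0$, supported in $\{k>j\}$, with $\ell(b^{(j)})=1$ and $\|b^{(j)}\|\le1/j$. For $0\le d\in F_0$, the sequence $c:=\sum_{n\ge0}U^n(d-\ell(d)b^{(j)})$ lies in $F_0$ and agrees with $\sum_nU^nd$ for $k\le j$. By \eqref{eq:below}, $\|c\|\lesssim\|d\|+\ell(d)/j$. Letting $j\to\infty$ and using the Fatou property, we get $\|\sum_nU^nd\|\lesssim\|d\|$. Now Lemma~\ref{le:Boyd} gives $\alpha(F)>0$, again a contradiction.
\end{proof}

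\subsection{The shift lattice at a point of the curve}
Fix $t\in\Gamma$. With $d_t:=\max_{\tau\in\Gamma}|\tau-t|$, put, for $k\ge0$,
\[
\rho_k:=3d_t2^{-k-1},\qquad\bA_k:=\{z\in\C:\rho_{k+1}\le|z-t|<\rho_k\},\qquad\Delta_k:=\Gamma\cap\bA_k .
\]
The sets $\Delta_k$ partition $\Gamma\setminus\{t\}$, and $\rho_k/6\le|\Delta_k|\le C_\Gamma\rho_k$. Let $E=E_t(X)$ be the space of sequences with finite norm
\[
\|c\|_E:=\Big\|\sum_{k\ge0}c_k\chi_{\Delta_k}\Big\|_X .
\]
For a function $f$, let $m(f)$ be the sequence of the averages of $|f|$ over the sets $\Delta_k$.

\begin{proposition}\label{pr:E}
The space $E$ is a shift lattice with $0<\alpha(E)\le\beta(E)<1$. Moreover, $\|m(f)\|_E\lesssim\|f\|_X$ for $f\in X$.
\end{proposition}

\begin{proof}
Let $m:=m(f)$. Define functions $f_k$ and $\widetilde f_k$, supported in $\Delta_k$, by
\[
f_k\,d\tau=|f|\frac{\tau-t}{|\tau-t|}\,|d\tau|,\qquad\widetilde f_k\,d\tau=|f|\,|d\tau|\quad\text{on }\Delta_k .
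\]
Recall that $\re\frac1{1-\zeta}>\frac12$ for $|\zeta|<1$. If $z\in\Delta_j$ and $j>k$, then $|z-t|<|\tau-t|$ for $\tau\in\Delta_k$, and so
\[
\pi|Sf_k(z)|\ge\int_{\Delta_k}\frac{|f(\tau)|}{|\tau-t|}\re\frac{\tau-t}{\tau-z}\,|d\tau|\ge\frac{m_k}{12}.
\]
Likewise, for a.e. $z\in\Delta_j$ with $j<k$,
\[
\pi|S\widetilde f_k(z)|\ge\frac1{|z-t|}\int_{\Delta_k}|f(\tau)|\re\frac{z-t}{z-\tau}\,|d\tau|\ge2^{j-k}\frac{m_k}{12}.
\]
Therefore \eqref{eq:Krivine} gives
\begin{equation}\label{eq:squares}
\Big\|\Big(\sum_{n\ge1}|U^nm|^2\Big)^{1/2}\Big\|_E+\Big\|\Big(\sum_{n\ge1}4^{-n}|B^nm|^2\Big)^{1/2}\Big\|_E\lesssim\|f\|_X .
\end{equation}
Taking $f=\sum c_k\chi_{\Delta_k}$, we see that $U$ and $B$ are bounded on $E$. For general $f$ it follows that $\|m\|_E=\|BUm\|_E\lesssim\|f\|_X$. Finally, \eqref{eq:squares} and Lemma~\ref{le:Boyd} yield $\spr U<1$ and $\spr B<2$.
\end{proof}

\subsection{Boundedness of $S$ with an additional weight}
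We call a weight $\psi$ \textit{tame at} $t$ if there are numbers $\psi_k>0$ such that $\psi\asymp\psi_k$ on $\Delta_k$ and $\psi_{k+1}\asymp\psi_k$. Up to equivalence of norms, $E(\psi)$ does not depend on the choice of the numbers $\psi_k$.

\begin{theorem}\label{th:bounded}
Let $X$ be admissible and let $\psi$ be tame at $t$. Then $X_\psi$ is admissible if and only if $0<\alpha(E(\psi))\le\beta(E(\psi))<1$.
\end{theorem}

\begin{proof}
We may assume that $\psi=\psi_k$ on $\Delta_k$. Necessity is Proposition~\ref{pr:E} applied to $X_\psi$.

Conversely, suppose the inequalities hold. Then $\cH$ is bounded on $F:=E(\psi)$. For $f\in X_\psi$, Proposition~\ref{pr:E} gives $\|m(f)\|_F=\|m(\psi f)\|_E\lesssim\|f\|_{X_\psi}$. Since $\cH e_0=(1,1,\dots)$ and $\|f\|_{L^1}\lesssim(\cH m(f))_0$, the space $X_\psi$ is a Banach function space.

If $z\in\Delta_j$, $\tau\in\Delta_k$, and $|j-k|\ge2$, then $|\tau-z|\ge\max\{\rho_j,\rho_k\}/4$. Hence, a.e. on $\Delta_j$,
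\begin{align*}
\psi|Sf|&\lesssim\psi_j\sum_{|k-j|\le1}|S(f\chi_{\Delta_k})|+\psi_j(\cH m(f))_j\\
&\lesssim\Big(\sum_{k\ge0}|S(\psi f\chi_{\Delta_k})|^2\Big)^{1/2}+\psi_j(\cH m(f))_j .
\end{align*}
By \eqref{eq:Krivine}, $\|\psi Sf\|_X\lesssim\|\psi f\|_X+\|\cH m(f)\|_F\lesssim\|\psi f\|_X$.
\end{proof}

\subsection{Indicator functions and leaves}
Choose a continuous branch of $\arg(\tau-t)$ on $\Gamma\setminus\{t\}$, and put $\eta(\tau):=e^{-\arg(\tau-t)}$. On a Carleson curve, $\arg(\tau-t)$ has uniformly bounded oscillation on the sets $\Delta_k\cup\Delta_{k+1}$. This is the regularity of the function $W_t\eta_t$ in \cite[Lemma~1.17]{BK97} and \cite[Lemma~4.3]{K03}. So $\eta$ is tame at $t$, and we can define the \textit{indicator functions}
\[
\ha_t(x):=\alpha(E(\eta^x)),\qquad\hb_t(x):=\beta(E(\eta^x))\qquad(x\in\R).
\]
By the lattice inequality $\||c|^\theta|d|^{1-\theta}\|\le\|c\|^\theta\|d\|^{1-\theta}$, the norms of $\eta^xU^n\eta^{-x}$ and $\eta^xB^n\eta^{-x}$ on $E$ are logarithmically convex in $x$. Hence $\ha_t$ is concave, $\hb_t$ is convex, and both are continuous.

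The weight $\varphi_\gamma(\tau):=|(\tau-t)^\gamma|=|\tau-t|^{\re\gamma}\eta(\tau)^{\im\gamma}$ is tame at $t$ for each $\gamma\in\C$. The indices of $E(\varphi_\gamma)$ are the endpoints of the segment
\[
I_t(\gamma):=\big[\re\gamma+\ha_t(\im\gamma),\ \re\gamma+\hb_t(\im\gamma)\big].
\]
Put
\[
N_t:=\{\gamma\in\C:I_t(\gamma)\subset(0,1)\},\qquad Z_t:=\{\gamma\in\C:0\in I_t(\gamma)\}.
\]
The set $N_t$ is convex, and it contains $0$ by Proposition~\ref{pr:E}. A segment either contains an integer or lies between two consecutive integers. Therefore
\begin{equation}\label{eq:dichotomy}
\C\text{ is the disjoint union of }N_t+\Z\text{ and }Z_t+\Z .
\end{equation}
In particular, $Z_t\cap\Z=\emptyset$. The \textit{leaf} of $X$ at $t$ is the set
\[
\cL_t:=\{0,1\}\cup\{\mu(\gamma):\gamma\in Z_t\},\qquad\mu(\gamma):=\frac1{1-e^{2\pi i\gamma}} .
\]
It contains the continuous path
\begin{equation}\label{eq:median}
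\lambda_t(y):=\mu\Big(iy-\tfrac12\big(\ha_t(y)+\hb_t(y)\big)\Big),\qquad\lambda_t(-\infty):=0,\quad\lambda_t(+\infty):=1 .
\end{equation}
Thus $0$ and $1$ are not isolated points of $\cL_t$.

\section{Local representatives}\label{sec:local}

\subsection{Branches of power functions}
Join $0$ to $t$ by a simple arc in $D^+\cup\{t\}$, and $t$ to $\infty$ by a simple arc in $D^-\cup\{t\}$. The functions
\[
u_\gamma(z):=(z-t)^\gamma,\qquad v_\gamma(z):=(1-t/z)^\gamma,\qquad v_\gamma(\infty)=1,
\]
are analytic off the second and the first arc, respectively. We choose the branch of $u_\gamma$ so that $|u_\gamma|=\varphi_\gamma$ on $\Gamma$. On $\Gamma\setminus\{t\}$, the quotient $g_\gamma:=v_\gamma/u_\gamma$ is a continuous branch of $\tau^{-\gamma}$. So $g_\gamma$ and $1/g_\gamma$ belong to $PC$, and
\begin{equation}\label{eq:jump}
g_\gamma(t-0)/g_\gamma(t+0)=e^{-2\pi i\gamma}.
\end{equation}
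Let $\psi_k$ be a value of $\varphi_\gamma$ on $\Delta_k$. For large $k$,
\begin{equation}\label{eq:size}
|u_\gamma|\asymp\psi_k\ \text{ on }\bA_k\cap D^+,\qquad|v_\gamma|\asymp\psi_k\ \text{ on }\bA_k\cap D^- .
\end{equation}
Indeed, starting from a point of $\bA_k\cap D^\pm$, move along the circle centered at $t$ until it first meets $\Gamma$. On the way, $\arg(z-t)$ changes by at most $2\pi$ and $\arg z$ by at most $\pi$.

We shall use Green's formula for rectifiable Jordan curves,
\begin{equation}\label{eq:Green}
\int_\Gamma\Phi\,d\tau=\pm2i\int_{D^\pm}\bar\partial\Phi\,d^2z ,
\end{equation}
where $d^2z$ is the area measure. Here $\Phi$ is smooth in a neighborhood of $\overline{D^\pm}$. In the case of $D^-$, it is also analytic and $O(z^{-2})$ near infinity.

Fix a smooth function $\phi:[0,\infty)\to[0,1]$ equal to $1$ on $[0,1/2]$ and to $0$ on $[1,\infty)$. Put $\phi_k(z):=\phi(|z-t|/\rho_k)$. Then $|\bar\partial\phi_k|\lesssim\rho_k^{-1}\chi_{\bA_k}$.

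\subsection{Invertibility}

\begin{theorem}\label{th:invertible}
If $\gamma\in N_t$, then $R_{g_\gamma}$ is invertible on $X$.
\end{theorem}

\begin{proof}
By Theorem~\ref{th:bounded}, the space $Y:=X_{\varphi_\gamma}$ is admissible. Multiplication by $u_\gamma$ or by $v_\gamma$ is an isomorphism of $Y$ onto $X$. Since $1\in X'$, we have $u_\gamma,v_\gamma\in Y'\subset L^1$. For $r,r_1\in\cR_+$, formulas \eqref{eq:Green} and \eqref{eq:size} give
\[
\Big|\int_\Gamma(1-\phi_k)u_\gamma rr_1\,d\tau\Big|\lesssim\psi_k\rho_k\lesssim\int_{\Delta_k}|u_\gamma|\,|d\tau|\to0\qquad(k\to\infty).
\]
Thus $\langle u_\gamma r,r_1\rangle=0$, and $u_\gamma r\in Y'_+$ by Lemma~\ref{le:duality}(c). By the same lemma, for $f\in Y_+$ we have $\langle u_\gamma f,r\rangle=\langle f,u_\gamma r\rangle=0$, whence $u_\gamma f\in X_+$. The same argument in $D^-$, with $r,r_1\in\cR_-$, shows that $v_\gamma Y_-\subset X_-$.

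Interchanging $X$ and $Y$ and replacing $\gamma$ by $-\gamma$, we obtain the opposite inclusions. So $u_\gamma Y_+=X_+$ and $v_\gamma Y_-=X_-$. Hence $W:=u_\gamma P_++v_\gamma P_-$ is an isomorphism of $Y$ onto $X$, and
\[
R_{g_\gamma}W=g_\gamma u_\gamma P_++v_\gamma P_-=v_\gamma I .
\]
The right-hand side is also an isomorphism of $Y$ onto $X$.
\end{proof}

\subsection{Singular sequences}
A bounded sequence $f_n$ with no convergent subsequence is called \textit{singular} for an operator $A$ if $Af_n\to0$. An upper semi-Fredholm operator has no singular sequences. Note that a sequence of disjointly supported functions whose norms are bounded away from zero has no convergent subsequence.

\begin{theorem}\label{th:singular}
If $\gamma\in Z_t$, then there are $f_n\in X$ with pairwise disjoint supports shrinking to $t$ such that
\[
\|f_n\|_X=1,\qquad\|P_-f_n\|_X\to0,\qquad\|P_+(g_\gamma f_n)\|_X\to0 .
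\]
\end{theorem}

\begin{proof}
The lattice $F:=E(\varphi_\gamma)=E(\psi)$ satisfies $\alpha(F)\le0\le\beta(F)$. For large $m$ and small $\eps$, take $c$ from Lemma~\ref{le:approx}, and put
\[
d:=c-Uc,\qquad h:=\sum_kd_k\phi_k .
\]
On $\bA_j$ we have $h=c_{j-1}+d_j\phi_j$, and hence
\begin{equation}\label{eq:h}
|h-c_j|\le|d_j|,\qquad|\bar\partial h|\lesssim|d_j|/\rho_j\quad\text{on }\bA_j .
\end{equation}
The smooth function $h$ vanishes near $t$ and for $|z-t|\ge\rho_m$. Since $\|c\|_F=1$ and $\|d\|_F<\eps$, we have $\|hu_\gamma\|_X\asymp1$ if $\eps$ is small.

Let $r\in\cR$. The function $r_\pm:=P_\pm r\in\cR_\pm$ is given in $D^\pm$ by the Cauchy integral $\pm\frac1{2\pi i}\int_\Gamma\frac{r(\tau)}{\tau-z}d\tau$. By \eqref{eq:Green} and Fubini's theorem,
\[
\langle P_-(hu_\gamma),r\rangle=\langle hu_\gamma,r_+\rangle
=\int_\Gamma r(\tau)\left(\frac1\pi\int_{D^+}\frac{u_\gamma(z)\bar\partial h(z)}{\tau-z}\,d^2z\right)d\tau .
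\]
An analogous computation applies to $\langle P_+(hv_\gamma),r\rangle=\langle hv_\gamma,r_-\rangle$. Thus, a.e. on $\Gamma$,
\[
P_-(hu_\gamma)(\tau)=\frac1\pi\int_{D^+}\frac{u_\gamma\bar\partial h}{\tau-z}\,d^2z,\qquad
P_+(hv_\gamma)(\tau)=\frac1\pi\int_{D^-}\frac{v_\gamma\bar\partial h}{\tau-z}\,d^2z .
\]
For $\tau\in\Delta_j$ we have $\int_{\bA_k}|\tau-z|^{-1}d^2z\lesssim\rho_k\min\{1,2^{j-k}\}$. By \eqref{eq:size} and \eqref{eq:h}, both integrals are therefore bounded on $\Delta_j$ by a constant multiple of $(\cH(\psi|d|))_j$. The operator $\cH$ is bounded on $E$ by Proposition~\ref{pr:E}. Hence
\[
\|P_-(hu_\gamma)\|_X+\|P_+(hv_\gamma)\|_X\lesssim\|\psi d\|_E\lesssim\eps ,
\]
with constants independent of $m$ and $\eps$. Since $hv_\gamma=g_\gamma hu_\gamma$, it remains to normalize $hu_\gamma$, to let $\eps\to0$, and to let $m$ grow fast enough for the supports to be disjoint.
\end{proof}

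\section{Fredholmness of singular integral operators\\ in Banach function spaces}\label{sec:Fredholm}

\subsection{Localization}
Let $N\ge1$, and let $S$ act on $X^N$ componentwise. Denote by $\cA$ the closed algebra of operators on $X^N$ generated by $S$ and all $aI$ with $a\in PC^{N\times N}$. Let $\cA_0$ be the set of finite sums of finite products of $S$ and operators $aI$ whose coefficients have finitely many jumps. It is dense in $\cA$. We need two known results.

\begin{theorem}[Allan--Douglas; see {\cite[Ch.~8]{BK97}}]\label{th:AD}
Let $\mathcal Z$ be a closed central subalgebra of a unital Banach algebra $\mathcal B$, containing the unit. For a maximal ideal $\omega$ of $\mathcal Z$, let $J_\omega$ be the closed two-sided ideal of $\mathcal B$ generated by $\omega$. An element $b$ is invertible in $\mathcal B$ if and only if $b+J_\omega$ is invertible in $\mathcal B/J_\omega$ for every $\omega$.
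\end{theorem}

\begin{theorem}[Two projections theorem \cite{FRS93,GK93}; see also \cite{BK97,K05}]\label{th:two}
Let a unital Banach algebra $\mathcal B$ contain $\C^{N\times N}$ as a unital subalgebra, and let $\sfp,\sfq\in\mathcal B$ be idempotents commuting with $\C^{N\times N}$. Suppose $0$ and $1$ are not isolated points of the spectrum $\Sigma$ of
\[
\sfx:=\sfp\sfq\sfp+(1-\sfp)(1-\sfq)(1-\sfp)
\]
in $\mathcal B$. For $\mu\in\Sigma$ and any $s$ with $s^2=\mu(1-\mu)$, the assignment
\[
c\mapsto\begin{pmatrix}c&0\\0&c\end{pmatrix}\ \ (c\in\C^{N\times N}),\qquad
\sfp\mapsto\begin{pmatrix}I&0\\0&0\end{pmatrix},\qquad
\sfq\mapsto\begin{pmatrix}\mu I&sI\\sI&(1-\mu)I\end{pmatrix}
\]
extends to a continuous homomorphism $\sigma_\mu$ of the closed algebra generated by these elements into $\C^{2N\times2N}$. An element $b$ of this algebra is invertible in $\mathcal B$ if and only if $\det\sigma_\mu(b)\ne0$ for all $\mu\in\Sigma$.
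\end{theorem}

Let $\cK$ be the ideal of compact operators on $X^N$. Let $\Lambda$ be the algebra of bounded operators that commute modulo $\cK$ with $cI$ for all scalar $c\in C$. By Lemma~\ref{le:duality}(b), $\cA\subset\Lambda$. Commutants are inverse closed, so $A\in\Lambda$ is Fredholm if and only if it is invertible in $\Lambda/\cK$.

For $c\in C$, normalized functions with disjoint supports shrinking to $t$ form a singular sequence for $(c-c(t))I$. Hence the cosets $cI+\cK$ form a central subalgebra of $\Lambda/\cK$ isomorphic to $C$. Let $\Lambda_t$ be the quotient algebra that Theorem~\ref{th:AD} associates with $t\in\Gamma$, and let $[A]_t$ be the image of $A$ in it.

Choose $\chi_t\in PC$ that is continuous off $t$, equals $0$ on an arc ending at $t$, and equals $1$ on an arc starting at $t$. Then $\sfp:=[P_+]_t$ and $\sfq:=[\chi_tI]_t$ are idempotents commuting with constant matrices, and
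\begin{equation}\label{eq:localcoef}
[aI]_t=a(t+0)\sfq+a(t-0)(1-\sfq)\qquad(a\in PC^{N\times N}).
\end{equation}

\subsection{The local spectrum}

\begin{lemma}\label{le:spectrum}
The spectrum of $\sfx=\sfp\sfq\sfp+(1-\sfp)(1-\sfq)(1-\sfp)$ in $\Lambda_t$ is the leaf $\cL_t$. In particular, $\Lambda_t\ne\{0\}$.
\end{lemma}

\begin{proof}
Write $\sfp':=1-\sfp$. Every $\mu\ne0,1$ equals $\mu(\gamma)$ for some $\gamma\notin\Z$. The element $b:=\sfq-\mu$ is invertible, with $b(1-\sfq-\mu)=-\mu(1-\mu)$. Hence
\begin{equation}\label{eq:corners}
\sfx-\mu=\sfp b\sfp-\mu(1-\mu)\,\sfp'b^{-1}\sfp' .
\end{equation}
By \eqref{eq:jump} and \eqref{eq:localcoef}, $[g_\gamma I]_t=\kappa b$ with a constant $\kappa\ne0$. For any $y\in\Lambda_t$ we have
\[
y\sfp+\sfp'=(\sfp y\sfp+\sfp')(1+\sfp'y\sfp),
\]
and the last factor is invertible. So $y\sfp+\sfp'$ is invertible if and only if $\sfp y\sfp$ is invertible in $\sfp\Lambda_t\sfp$. The same holds with $\sfp$ and $\sfp'$ interchanged.

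Let $\mu\notin\cL_t$. By \eqref{eq:dichotomy} we may take $\gamma\in N_t$. By Theorem~\ref{th:invertible}, $\kappa b\sfp+\sfp'$ is invertible, and hence so is $\sfp+(\kappa b)^{-1}\sfp'$. Thus both terms in \eqref{eq:corners} are invertible in their corners, and $\sfx-\mu$ is invertible.

Let $\mu=\mu(\gamma)$ with $\gamma\in Z_t$, and put $T:=P_+g_\gamma P_++P_-$. If $\sfx-\mu$ were invertible, then $[T]_t=\kappa\sfp b\sfp+\sfp'$ would be invertible by \eqref{eq:corners}. At every point $t'\ne t$, the element $[T]_{t'}=[g_\gamma(t')P_++P_-]_{t'}$ is invertible. So $T$ would be Fredholm, by Theorem~\ref{th:AD}. But Theorem~\ref{th:singular} provides a singular sequence for $T$. Hence $\mu$ is in the spectrum. The points $0$ and $1$ are in the spectrum because they are limits of such points $\mu$.
\end{proof}

\subsection{The Fredholm criterion}
The following theorem is our main result. For each $\mu\in\C$ we fix a square root $s=s(\mu)$ of $\mu(1-\mu)$.

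\begin{theorem}\label{th:main}
Let $X$ be a Banach function space over a rectifiable Jordan curve $\Gamma$, and suppose $S$ is bounded on $X$. For $t\in\Gamma$ and $\mu\in\cL_t$, the formulas $\sigma_{t,\mu}(S):=\diag(I,-I)$ and
\[
\sigma_{t,\mu}(aI):=\begin{pmatrix}
\mu a(t+0)+(1-\mu)a(t-0)&s\,(a(t+0)-a(t-0))\\
s\,(a(t+0)-a(t-0))&(1-\mu)a(t+0)+\mu a(t-0)
\end{pmatrix}
\]
define a continuous homomorphism $\sigma_{t,\mu}:\cA\to\C^{2N\times2N}$. For $A\in\cA$ the following are equivalent:
\begin{enumerate}
\item[(i)] $A$ is semi-Fredholm on $X^N$;
\item[(ii)] $A$ is Fredholm on $X^N$;
\item[(iii)] $\det\sigma_{t,\mu}(A)\ne0$ for all $t\in\Gamma$ and all $\mu\in\cL_t$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{le:spectrum}, Theorem~\ref{th:two} applies to $\Lambda_t$ with $\Sigma=\cL_t$. In view of \eqref{eq:localcoef}, the map $\sigma_{t,\mu}(A):=\sigma_\mu([A]_t)$ is the required homomorphism. The equivalence of (ii) and (iii) follows from Theorems~\ref{th:AD} and~\ref{th:two}. Clearly, (ii) implies (i).

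We show next that if $\det\sigma_{t,\mu}(A)=0$, then $A$ is not upper semi-Fredholm. First let $\mu=\mu(\gamma)$ with $\gamma\in Z_t$. Take $f_n$ from Theorem~\ref{th:singular}, and put $f_n^\sharp:=s^{-1}(\chi_t-\mu)f_n$. The difference between $g_\gamma$ and a certain nonzero multiple of $\chi_t-\mu$ tends to zero at $t$. Hence
\[
P_-f_n\to0,\qquad P_+f_n^\sharp\to0 .
\]
For large $n$ we have $\chi_t^2=\chi_t$ on the support of $f_n$. Therefore $\|f_n^\sharp\|_X\asymp1$ and
\[
\chi_tf_n=\mu f_n+sf_n^\sharp,\qquad\chi_tf_n^\sharp=sf_n+(1-\mu)f_n^\sharp .
\]
Define $J_n:\C^{2N}\to X^N$ by $J_n(\xi,\xi^\sharp):=f_n\xi+f_n^\sharp\xi^\sharp$. These operators are uniformly bounded. The relations above show that
\[
\|AJ_n-J_n\sigma_{t,\mu}(A)\|\to0
\]
when $A$ is a generator of $\cA$, and hence for every $A\in\cA$. Applying $P_\pm$, we see that $\liminf\|J_n\zeta\|>0$ for $\zeta\ne0$. So if $\sigma_{t,\mu}(A)\zeta=0$ and $\zeta\ne0$, then $J_n\zeta$ is a singular sequence for $A$.

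Now let $\mu\in\{0,1\}$. Choose $A_j\in\cA_0$ with $A_j\to A$. For each $j$, the matrix $\sigma_{t,\nu}(A_j)$ tends to $\sigma_{t,\mu}(A_j)$ as $\nu\to\mu$ in $\cL_t$. Thus there are $\nu_j\in\cL_t\setminus\{0,1\}$ with $\sigma_{t,\nu_j}(A_j)\to\sigma_{t,\mu}(A)$. These matrices have eigenvalues $z_j\to0$. By the previous case, $A_j-z_jI$ is not upper semi-Fredholm. Since the set of upper semi-Fredholm operators is open, neither is $A$.

We have proved, for every admissible space, that upper semi-Fredholm operators in $\cA$ are Fredholm. It remains to consider a lower semi-Fredholm $A\in\cA$. The spaces $X^N$ and $(X')^N$ norm each other under the pairing $\sum_j\langle f_j,g_j\rangle$. By Lemma~\ref{le:duality}(a), $A$ has a transpose $A'$ in the algebra $\cA$ of the admissible space $X'$: this is clear for the generators, and it extends by continuity. The operator $A'$ is the restriction of the upper semi-Fredholm operator $A^*$ to the closed invariant subspace $(X')^N$. So $A'$ is upper semi-Fredholm, and therefore Fredholm. In the same way, $A$ is a restriction of $(A')^*$, and so it is upper semi-Fredholm. Thus $A$ is Fredholm.
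\end{proof}

\begin{corollary}\label{co:scalar}
Suppose $S$ is bounded on a weighted Banach function space $X_w$, and let $\ha_t,\hb_t$ be the indicator functions of $X_w$. For $a\in PC$, the operator $R_a$ is Fredholm (equivalently, semi-Fredholm) on $X_w$ if and only if $a(t\pm0)\ne0$ and
\begin{equation}\label{eq:new}
\re\gamma_t+\theta\,\ha_t(\im\gamma_t)+(1-\theta)\hb_t(\im\gamma_t)\notin\Z
\end{equation}
for all $t\in\Gamma$ and $\theta\in[0,1]$, where $\gamma_t$ is given by \eqref{eq:gamma}.
\end{corollary}

\begin{proof}
We have $\det\sigma_{t,\mu}(R_a)=\mu a(t+0)+(1-\mu)a(t-0)$. For $\mu=0,1$ we get the conditions $a(t\pm0)\ne0$. When these hold, the determinant vanishes at $\mu=\mu(\gamma)$ exactly if $a(t-0)/a(t+0)=e^{-2\pi i\gamma}$, that is, if $\gamma\in\gamma_t+\Z$. So (iii) says that $\gamma_t\notin Z_t+\Z$, which is \eqref{eq:new}.
\end{proof}

\subsection{The index formula}
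The matrices $\sigma_{t,0}(A)$ and $\sigma_{t,1}(A)$ are block diagonal. Denote their lower right blocks by $\sigma^{22}_{t,0}(A)$ and $\sigma^{22}_{t,1}(A)$. For a Fredholm operator $A\in\cA$ put
\[
D_A(t,y):=\frac{\det\sigma_{t,\lambda_t(y)}(A)}{\det\sigma^{22}_{t,0}(A)\,\det\sigma^{22}_{t,1}(A)},\qquad(t,y)\in\Gamma\times[-\infty,+\infty],
\]
where $\lambda_t$ is the path \eqref{eq:median}. Give $\Gamma\times[-\infty,+\infty]$ the cyclic lexicographic order and the order topology. This space is compact and connected. A continuous nonvanishing function on it has a winding number, namely the increment of its argument over one circuit, divided by $2\pi$.

\begin{theorem}\label{th:index}
If $A\in\cA$ is Fredholm on $X^N$, then $D_A$ is continuous and nonvanishing, and the index of $A$ equals $-\operatorname{wind}D_A$.
\end{theorem}

\begin{proof}
Let first $A\in\cA_0$. Replacing $S$ by $I$ and by $-I$ in an expression for $A$, we obtain matrix functions $a$ and $b$. At a point $t$ where all coefficients of $A$ are continuous, $D_A(t,y)=\det a(t)/\det b(t)$ for all $y$. At each of the finitely many other points, $D_A(t,\cdot)$ is a continuous path from $\det a(t-0)/\det b(t-0)$ to $\det a(t+0)/\det b(t+0)$. So $D_A$ is continuous.

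For any $A\in\cA$, Theorem~\ref{th:main} shows that the eigenvalues of $\sigma_{t,\mu}(A)$ lie in the essential spectrum of $A$. Hence the three determinants in $D_A$ are polynomials in $A$ that are bounded on bounded sets, uniformly in $(t,y)$. By Cauchy's inequality, they are uniformly Lipschitz on bounded sets. If $A$ is Fredholm, they are also bounded away from zero. It follows that $D_A$ depends continuously on the Fredholm operator $A$ in the uniform norm. Consequently $D_A$ is always continuous, and both sides of the formula are locally constant in $A$. We may thus assume that $A\in\cA_0$.

Both sides are additive on products and do not change when $A$ is replaced by $\diag(A,I)$. Both vanish on operators $I+Z$ with $Z\in\cA$ and $Z^2=0$. The identity
\[
\begin{pmatrix}A_0+A_1A_2&0\\0&I\end{pmatrix}=
\begin{pmatrix}I&-A_1\\0&I\end{pmatrix}
\begin{pmatrix}A_0&A_1\\-A_2&I\end{pmatrix}
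\begin{pmatrix}I&0\\A_2&I\end{pmatrix}
\]
therefore allows us to shorten the products in $A$ at the cost of increasing $N$. After finitely many steps we arrive at $A=aP_++bP_-$. By (iii), $a$ and $b$ are invertible. Since $D_{bI}=1$, we may assume that $A=R_a$, where $a$ has jumps only at $t_1,\dots,t_m$.

By (iii) and \eqref{eq:dichotomy}, such an operator is Fredholm if and only if, for each $j$,
\[
a(t_j+0)^{-1}a(t_j-0)=\exp(-2\pi iG_j)
\]
with a matrix $G_j$ whose eigenvalues lie in $N_{t_j}$. Choose scalar functions $\kappa_j\in PC$ with disjoint supports, continuous off $t_j$, such that $\kappa_j(t_j-0)=1$ and $\kappa_j(t_j+0)=0$. Put
\[
a_\theta:=a\exp\Big(2\pi i\theta\sum_j\kappa_jG_j\Big),\qquad\theta\in[0,1].
\]
Passing from $a$ to $a_\theta$ replaces $G_j$ by $(1-\theta)G_j$. The sets $N_{t_j}$ are convex and contain $0$, so all the operators $R_{a_\theta}$ are Fredholm. The function $a_1$ is continuous and invertible, and hence homotopic to $\diag(\tau^k,1,\dots,1)$ for some $k\in\Z$.

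For this last coefficient, $\operatorname{wind}D=k$. By Lemma~\ref{le:duality}(c), $\tau X_+=\{f\in X_+:\langle f,1/\tau\rangle=0\}$. So $R_\tau$ is injective and its range has codimension one. By Lemma~\ref{le:duality}(b), $R_{c_1c_2}-R_{c_1}R_{c_2}$ is compact for $c_1,c_2\in C$. Therefore $R_{\tau^k}$ has index $-k$.
\end{proof}

\section{Relations between indices}\label{sec:relations}

\subsection{Comparison with the functions $\alpha_t^*$ and $\beta_t^*$}
The \textit{lower} and \textit{upper indices} of a submultiplicative function $Q$ on $(0,\infty)$, bounded near $1$, are the limits of $\log Q(s)/\log s$ as $s\to0$ and as $s\to\infty$. Put $\Delta(t,R):=\Gamma(t,R)\setminus\Gamma(t,R/2)$. In our notation, with the weight absorbed in $X$, the numbers $\alpha_t^*(x)$ and $\beta_t^*(x)$ of \cite{K03} are the indices of
\[
Q_x(s):=\sup_{\substack{0<R_1,R_2\le d_t\\R_1/R_2=s}}
\frac{\|\eta^x\chi_{\Delta(t,R_1)}\|_X\,\|\eta^{-x}\chi_{\Delta(t,R_2)}\|_{X'}}{|\Delta(t,R_2)|}.
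\]
Let $\omega_k:=\|\chi_{\Delta_k}\|_X$, and let $\eta_k$ be a value of $\eta$ on $\Delta_k$.

\begin{proposition}\label{pr:comparison}
For $1\le q<\infty$, the numbers $\alpha_t^*(x)$ and $\beta_t^*(x)$ are the indices of the shift lattice $\ell^q(\omega\eta^x)$. Moreover,
\[
\ha_t(x)\le\alpha_t^*(x)\le\beta_t^*(x)\le\hb_t(x)\qquad(x\in\R).
\]
\end{proposition}

\begin{proof}
Let $\rho_{k+1}<R\le\rho_k$ and $R\le d_t$. If $\Omega$ is $\Gamma(t,R)$ or $\Delta(t,R)$, then
\begin{equation}\label{eq:characteristic}
\|\chi_\Omega\|_X\asymp\omega_k,\qquad\|\chi_\Omega\|_{X'}\asymp\rho_k/\omega_k .
\end{equation}
Indeed, $\|\chi_\Omega\|_X\le\|\cH e_k\|_E\lesssim\omega_k$, and
\[
\int_\Omega|f|\,|d\tau|\lesssim\rho_k(\cH m(f))_k\le\frac{\rho_k}{\omega_k}\|\cH m(f)\|_E\lesssim\frac{\rho_k}{\omega_k}\|f\|_X .
\]
This gives the two upper estimates. The lower ones follow from H\"older's inequality, since $|\Omega|\ge R/2$. Consequently, for $n\ge0$,
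\[
Q_x(2^{-n})\asymp\sup_k\frac{\omega_{k+n}\eta_{k+n}^x}{\omega_k\eta_k^x},\qquad
Q_x(2^n)\asymp\sup_k\frac{\omega_k\eta_k^x}{\omega_{k+n}\eta_{k+n}^x}.
\]
These suprema are the norms of $U^n$ and $B^n$ on $\ell^q(\omega\eta^x)$. Testing on the vectors $e_k$, we see that they do not exceed the norms of $U^n$ and $B^n$ on $E(\eta^x)$.
\end{proof}

Thus \eqref{eq:new} implies \eqref{eq:old}, and Corollary~\ref{co:scalar} contains \cite[Theorem~7.3]{K03}. The improvement is strict.

\begin{theorem}\label{th:example}
There are a reflexive admissible space $X$ on the unit circle and a function $a\in PC$ with $|a|=1$ such that \eqref{eq:old} holds for all $t$ and $\theta$, but $R_a$ is not semi-Fredholm on $X$.
\end{theorem}

\begin{proof}
Take $t=1$ and $0<\eps<1/2$. Put $\kappa_k:=2^{-\eps\delta_k}$, where $\delta_k$ is the distance from $k$ to the set of perfect squares. Let
\[
w_1:=\sum_k\kappa_k\chi_{\Delta_k},\qquad w_2(\tau):=|\tau-1|^{1/4},\qquad\|f\|_X:=\|fw_1\|_{L^2}+\|fw_2\|_{L^4}.
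\]
Since $2^{-\eps}\le\kappa_{k+1}/\kappa_k\le2^\eps$, the indices of $E_1(L^2)(w_1)$ lie in $[1/2-\eps,1/2+\eps]$. Both indices of $E_1(L^4)(w_2)$ equal $1/2$. By Theorem~\ref{th:bounded}, $L^2_{w_1}$ and $L^4_{w_2}$ are admissible, and hence so is their intersection $X$. It is reflexive, being isomorphic to a closed subspace of $L^2\oplus L^4$. We have
\[
\|c\|_E\asymp\|(2^{-k/2}\kappa_kc_k)\|_{\ell^2}+\|(2^{-k/2}c_k)\|_{\ell^4}.
\]
So $\omega_k\asymp2^{-k/2}$, and $\alpha_1^*(0)=\beta_1^*(0)=1/2$. Also $\|B^n\|\lesssim2^{n(1/2+\eps)}$. For
\[
c:=\sum_{j=n+1}^{n+M}2^{(j^2+n)/2}e_{j^2+n}
\]
we have $\|c\|_E\asymp2^{-\eps n}M^{1/2}+M^{1/4}$ and $\|B^nc\|_E\gtrsim2^{n/2}M^{1/2}$. Letting $M\to\infty$, we conclude that $\hb_1(0)=1/2+\eps$.

Put $a(e^{i\vartheta}):=e^{i(1/2+\eps)\vartheta}$ for $0<\vartheta<2\pi$. We may take $\gamma_1=-1/2-\eps$. At $t=1$ the expression in \eqref{eq:old} equals $-\eps\notin\Z$. At the other points we may take $\gamma_t=0$, and \eqref{eq:old} holds because $0<\alpha_t^*(0)\le\beta_t^*(0)<1$. But \eqref{eq:new} fails for $t=1$ and $\theta=0$.
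\end{proof}

\subsection{Case of rearrangement-invariant spaces}
Let $X$ be rearrangement-invariant, represented on $(0,L)$ with $L:=|\Gamma|$. Its \textit{Boyd indices} $\alpha_X,\beta_X$ are the indices of the function $h_X(s)$, the norm of the dilation $f\mapsto f(\cdot/s)$ (see \cite[Ch.~3]{BS88}). The \textit{spirality indices} of $\Gamma$ at $t$ (see \cite[Ch.~1]{BK97}) both equal $\delta_t$ exactly when $\log_2(\eta_{k+n}/\eta_k)=-\delta_tn+o(n)$ uniformly in $k$. On smooth curves $\delta_t=0$.

\begin{proposition}
If $X$ is rearrangement-invariant and admissible, then $\ha_t(0)=\alpha_X$ and $\hb_t(0)=\beta_X$. If both spirality indices at $t$ equal $\delta_t$, then $\ha_t(x)=\alpha_X+\delta_tx$ and $\hb_t(x)=\beta_X+\delta_tx$.
\end{proposition}

\begin{proof}
Let $I_k:=(2^{-k-1}L,2^{-k}L]$. Since $|I_k|\asymp|\Delta_k|$ and dilations are bounded, $\|c\|_E$ is equivalent to the norm of $\sum c_k\chi_{I_k}$. On such step functions, $U^n$ and $B^n$ act as the dilations with $s=2^{-n}$ and $s=2^n$. The norm $h_X(s)$ can be computed on nonincreasing functions $f\ge0$, and these satisfy
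\[
f\le\sum_kf(2^{-k-1}L)\chi_{I_k}\le f(\cdot/2).
\]
Hence $\|U^n\|\asymp h_X(2^{-n})$ and $\|B^n\|\asymp h_X(2^n)$. Under the assumption on the spirality indices, the weight $\eta^x$ multiplies these norms by $2^{-\delta_txn+o(n)}$ and $2^{\delta_txn+o(n)}$, respectively.
\end{proof}

In this case, then, the criterion \eqref{eq:new} is expressed through the Boyd indices, whereas \eqref{eq:old} involves the Zippin indices (see \cite[Section~5.1]{K03}).

\subsection{Comparison with weighted Lebesgue spaces}
The leaves of the spaces $L^p_w$ are described in \cite{BK97}. The next theorem shows that there are no others. Its proof uses the iteration method of Rubio de Francia \cite{RdF84}.

\begin{theorem}\label{th:realization}
Let $X$ be admissible, $t\in\Gamma$, and $1<p<\infty$. There is a weight $w$ such that $L^p_w$ is admissible (that is, $w$ is a Muckenhoupt weight) and has the same indicator functions $\ha_t,\hb_t$ at $t$ as $X$. In particular, the two spaces have the same leaf at $t$.
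\end{theorem}

\begin{proof}
Arrange the positive operators $\eta^xU^n\eta^{-x}$ and $\eta^xB^n\eta^{-x}$ on $E$, for rational $x$ and $n\ge1$, in a sequence $T_1,T_2,\dots$ Do this so that, for each fixed $x$, their positions are $O(n^2)$. Put
\[
a_i:=\frac1{4i^2},\qquad G:=\sum_ia_i\frac{T_i}{\|T_i\|},
\]
so that $\|G\|\le1/2$. By the Fatou property, there are finitely supported $c^{(i)}\ge0$ of norm one and positive functionals $\ell_i$ of norm one with $\ell_i(T_ic^{(i)})\ge\|T_i\|/2$. The functional
\[
\Phi:=\Big(\sum_ia_i\ell_i\Big)\circ(I-G)^{-1}
\]
is positive and satisfies $\|\Phi\|\le1$, $\Phi\circ G\le\Phi$, and $\Phi\ge a_i\ell_i$. Therefore
\[
\Phi(T_ic)\le a_i^{-1}\|T_i\|\,\Phi(c)\quad(c\ge0),\qquad\Phi(T_ic^{(i)})\ge\tfrac12a_i\|T_i\| .
\]
Since $U$ and $B$ occur among the $T_i$, the numbers $\Phi_k:=\Phi(e_k)$ are positive and $\Phi_{k+1}\asymp\Phi_k$. The norm of $T_i$ on $\ell^1(\Phi)$ lies between $a_i\|T_i\|/2$ and $\|T_i\|/a_i$. Factors of polynomial size in $n$ do not affect spectral radii. So $\ell^1(\Phi\eta^x)$ and $E(\eta^x)$ have the same indices for rational $x$, and by continuity for all $x$.

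Put $w:=\sum_k2^{k/p}\Phi_k\chi_{\Delta_k}$. Then $E_t(L^p)(w)=\ell^p(\Phi)$ with equivalent norms. The norms of the shifts on $\ell^p(\Phi\eta^x)$ do not depend on $p$. Hence $L^p_w$ is admissible by Theorem~\ref{th:bounded}, and it has the required indicator functions.
\end{proof}

\section{Fredholmness of singular integral operators\\ in weighted Nakano spaces}\label{sec:Nakano}

\subsection{Indicator functions}
Let $p:\Gamma\to[1,\infty)$ be bounded and measurable. The norm in the weighted Nakano space $X=L^{p(\cdot)}_w$ is
\[
\|f\|_X:=\inf\Big\{\lambda>0:\int_\Gamma|f(\tau)w(\tau)/\lambda|^{p(\tau)}|d\tau|\le1\Big\}.
\]
Let $M_x(R)$ be the geometric mean of $\eta^xw$ over $\Gamma(t,R)$. The indicator functions $\alpha_t(x),\beta_t(x)$ of the pair $(\Gamma,w)$, introduced in \cite[Ch.~3]{BK97}, are the indices of the function
\[
s\mapsto\sup\{M_x(R_1)/M_x(R_2):0<R_1,R_2\le d_t,\ R_1/R_2=s\}.
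\]
They do not depend on $p$.

\begin{theorem}\label{th:Nakano}
Suppose $S$ is bounded on $X=L^{p(\cdot)}_w$, and let $t\in\Gamma$.

{\rm(a)} If $|p(\tau)-p(t)|\lesssim1/\log\log(1/|\tau-t|)$ for $\tau$ near $t$, then $\ha_t=\alpha_t^*$ and $\hb_t=\beta_t^*$.

{\rm(b)} If $p:\Gamma\to(1,\infty)$ is continuous and $|p(\tau)-p(t)|\lesssim1/\log(1/|\tau-t|)$ for $\tau$ near $t$, then $\ha_t=1/p(t)+\alpha_t$ and $\hb_t=1/p(t)+\beta_t$ on all of $\R$.
\end{theorem}

\begin{proof}
(a) There is a constant $K$ such that $|p(\tau)-p(t)|\le K/\log(k+2)$ on $\Delta_k$ for all $k$. Since $p$ is bounded, $d\nu_k:=(w/\omega_k)^{p(\tau)}|d\tau|$ is a probability measure on $\Delta_k$. For a sequence $c$ put $s_k:=|c_k|\omega_k$. The modular of $\sum c_k\chi_{\Delta_k}$ is
\[
\varrho(c)=\sum_k\int_{\Delta_k}s_k^{p(\tau)}\,d\nu_k .
\]
Suppose all $s_k\le1$. This is the case on the unit balls of both $E$ and $\ell^{p(t)}(\omega)$. If $s_k\ge(k+2)^{-2}$, then $e^{-2K}\le s_k^{p(\tau)-p(t)}\le e^{2K}$ on $\Delta_k$. Otherwise both $s_k^{p(\tau)}$ and $s_k^{p(t)}$ are at most $(k+2)^{-2}$. Therefore
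\[
\varrho(c)\le e^{2K}\sum_ks_k^{p(t)}+1,\qquad\sum_ks_k^{p(t)}\le e^{2K}\varrho(c)+1 .
\]
So $E=\ell^{p(t)}(\omega)$ with equivalent norms, and Proposition~\ref{pr:comparison} applies.

(b) Let $\rho_{k+1}<R\le\rho_k$, $R\le d_t$, and $\Omega:=\Gamma(t,R)$. By \cite[Lemmas~2.4 and~5.7]{K03}, applied to $p$ and to its conjugate exponent,
\[
\|\chi_\Omega\|_{L^{p(\cdot)}}\lesssim R^{1/p(t)},\qquad\|\chi_\Omega\|_{(L^{p(\cdot)})'}\lesssim R^{1-1/p(t)} .
\]
The Jensen and H\"older inequalities and \eqref{eq:characteristic} now give
\begin{align*}
M_0(R)&\le|\Omega|^{-1}\|\chi_\Omega\|_X\|\chi_\Omega\|_{(L^{p(\cdot)})'}\lesssim\omega_kR^{-1/p(t)},\\
1/M_0(R)&\le|\Omega|^{-1}\|\chi_\Omega\|_{X'}\|\chi_\Omega\|_{L^{p(\cdot)}}\lesssim\omega_k^{-1}R^{1/p(t)} .
\end{align*}
On $\Delta_{k+n}$ we have $|\log\eta-\log\eta_k|\lesssim n+1$, and $|\Delta_{k+n}|\lesssim2^{-n}|\Omega|$. So the mean of $\log\eta$ over $\Omega$ is $\log\eta_k+O(1)$. Altogether,
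\[
M_x(R)\asymp2^{k/p(t)}\omega_k\eta_k^x .
\]
By Proposition~\ref{pr:comparison}, $\alpha_t=\alpha_t^*-1/p(t)$ and $\beta_t=\beta_t^*-1/p(t)$. It remains to apply (a).
\end{proof}

\subsection{The Fredholm criterion}
By Corollary~\ref{co:scalar}, if the hypothesis of Theorem~\ref{th:Nakano}(a) holds at every point, then the conditions $a(t\pm0)\ne0$ and \eqref{eq:old} are necessary and sufficient for the Fredholmness of $R_a$. Part (b) gives the converse of \cite[Theorem~8.1]{K03}, with no restriction on the weight or the curve.

\begin{corollary}\label{co:Nakano}
Let $\Gamma$ be a rectifiable Jordan curve, and let $p:\Gamma\to(1,\infty)$ satisfy the hypothesis of Theorem~{\rm\ref{th:Nakano}(b)} at every point. Let $w$ be any weight such that $S$ is bounded on $L^{p(\cdot)}_w$. For $a\in PC$, the operator $R_a$ is Fredholm on $L^{p(\cdot)}_w$ if and only if $a(t\pm0)\ne0$ and
\[
\re\gamma_t+\frac1{p(t)}+\theta\alpha_t(\im\gamma_t)+(1-\theta)\beta_t(\im\gamma_t)\notin\Z
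\]
for all $t\in\Gamma$ and $\theta\in[0,1]$, where $\gamma_t$ is given by \eqref{eq:gamma}.
\end{corollary}

For these spaces, Theorems~\ref{th:main} and~\ref{th:index} hold with the leaves determined by $1/p(t)+\alpha_t$ and $1/p(t)+\beta_t$.

\begin{thebibliography}{99}

\bibitem{A21}
S.~V.~Astashkin, \textit{Symmetric finite representability of $\ell^p$-spaces in rearrangement invariant spaces on $(0,\infty)$}, arXiv:2104.13077.

\bibitem{AC22}
S.~V.~Astashkin and G.~P.~Curbera, \textit{Symmetric finite representability of $\ell^p$-spaces in rearrangement invariant spaces on $[0,1]$}, arXiv:2204.13904.

\bibitem{BS88}
C.~Bennett and R.~Sharpley, \textit{Interpolation of Operators}, Academic Press, Boston, 1988.

\bibitem{BK97}
A.~B\"ottcher and Yu.~I.~Karlovich, \textit{Carleson Curves, Muckenhoupt Weights, and Toeplitz Operators}, Birkh\"auser, Basel, 1997.

\bibitem{Boyd69}
D.~W.~Boyd, \textit{Indices of function spaces and their relationship to interpolation}, Canad. J. Math. \textbf{21} (1969), 1245--1254.

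\bibitem{David84}
G.~David, \textit{Op\'erateurs int\'egraux singuliers sur certaines courbes du plan complexe}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{17} (1984), 157--189.

\bibitem{FRS93}
T.~Finck, S.~Roch, and B.~Silbermann, \textit{Two projection theorems and symbol calculus for operators with massive local spectra}, Math. Nachr. \textbf{162} (1993), 167--185.

\bibitem{GK71}
I.~Gohberg and N.~Krupnik, \textit{Singular integral operators with piecewise continuous coefficients and their symbols}, Math. USSR Izv. \textbf{5} (1971), 955--979.

\bibitem{GK93}
I.~Gohberg and N.~Krupnik, \textit{Extension theorems for Fredholm and invertibility symbols}, Integral Equations Operator Theory \textbf{16} (1993), 514--529.

\bibitem{GKS93}
I.~Gohberg, N.~Krupnik, and I.~Spitkovsky, \textit{Banach algebras of singular integral operators with piecewise continuous coefficients. General contour and weight}, Integral Equations Operator Theory \textbf{17} (1993), 322--337.

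\bibitem{K98}
A.~Yu.~Karlovich, \textit{Singular integral operators with piecewise continuous coefficients in reflexive rearrangement-invariant spaces}, Integral Equations Operator Theory \textbf{32} (1998), 436--481.

\bibitem{K02}
A.~Yu.~Karlovich, \textit{Algebras of singular integral operators with $PC$ coefficients in rearrangement-invariant spaces with Muckenhoupt weights}, J. Operator Theory \textbf{47} (2002), 303--323.

\bibitem{K03}
A.~Yu.~Karlovich, \textit{Fredholmness of singular integral operators with piecewise continuous coefficients on weighted Banach function spaces}, J. Integral Equations Appl. \textbf{15} (2003), 263--320; arXiv:math/0305108.

\bibitem{K05}
A.~Yu.~Karlovich, \textit{Algebras of singular integral operators on Nakano spaces with Khvedelidze weights over Carleson curves with logarithmic whirl points}, arXiv:math/0507312.

\bibitem{K07a}
A.~Yu.~Karlovich, \textit{Semi-Fredholm singular integral operators with piecewise continuous coefficients on weighted variable Lebesgue spaces are Fredholm}, arXiv:0704.3973.

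\bibitem{K07b}
A.~Yu.~Karlovich, \textit{Singular integral operators on variable Lebesgue spaces with radial oscillating weights}, arXiv:0708.0778.

\bibitem{K08}
A.~Yu.~Karlovich, \textit{Singular integral operators on variable Lebesgue spaces over arbitrary Carleson curves}, arXiv:0810.3110.

\bibitem{K11}
A.~Yu.~Karlovich, \textit{Singular integral operators on Nakano spaces with weights having finite sets of discontinuities}, Banach Center Publ. \textbf{92} (2011), 143--166.

\bibitem{LT79}
J.~Lindenstrauss and L.~Tzafriri, \textit{Classical Banach Spaces II: Function Spaces}, Springer, Berlin, 1979.

\bibitem{MS}
S.~J.~Montgomery-Smith, \textit{The Hardy operator and Boyd indices}, arXiv:math/9412214.

\bibitem{RdF84}
J.~L.~Rubio de Francia, \textit{Factorization theory and $A_p$ weights}, Amer. J. Math. \textbf{106} (1984), 533--547.

\bibitem{Rutsky}
D.~V.~Rutsky, \textit{$A_1$-regularity and boundedness of Calder\'on--Zygmund operators}, arXiv:1304.3264.

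\bibitem{Sp92}
I.~Spitkovsky, \textit{Singular integral operators with $PC$ symbols on the spaces with general weights}, J. Funct. Anal. \textbf{105} (1992), 129--143.

\end{thebibliography}

\end{document}
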